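# Mode-Locked Rotating Detonation Waves: Existence and a Sharp Stability Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotating detonation analog of Koch, Kurosaka, Knowlen and Kutz produces trains of equally spaced waves in simulations. We construct such trains rigorously for the inviscid model with steep kinetics and determine their spectral stability at all frequencies. Apart from borderline cases, a train of two or more waves is stable if and only if two conditions hold. The injected chemical power must exceed the loss just ahead of each front, and it must be less than half the loss at the ignition threshold. Failure of the first condition breaks the phase locking. Failure of the second produces a rapid oscillatory instability that the thin-front approximation misses. We also derive an explicit staircase of injection thresholds for the number of waves.

## I. INTRODUCTION

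In a rotating detonation engine, several combustion-driven shocks circle an annular chamber and compete for freshly injected propellant. Their number and speed change with the feed rate [1], and their spacing may lock or oscillate. Koch, Kurosaka, Knowlen and Kutz [2] reproduced these behaviors numerically by adding injection and loss to Majda's detonation analog [3]. They left the derivation of stability criteria to later work. In this article we prove that their model has mode-locked states when the kinetics are steep, and we give a necessary and sufficient condition for the spectral stability of those states.

The closest earlier study is Ref. [4]. There, diffusion was added to both equations, wave branches were continued numerically, and Hopf bifurcations were located. The model has since served as a test case for controlling mode transitions [5]. Rigorous stability results for the inviscid Majda model [6,7] concern a single strong detonation on the line, without injection or loss. Losses in a related analog are treated in Ref. [8]. We know of no earlier proof of existence or stability for the rotating waves.

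Several ideas are borrowed. The construction through a sonic point follows Dressler's roll waves [9]. The stability function is the periodic Evans–Lopatinsky determinant of Johnson *et al.* [10], which builds on work of Noble [11]. The link between locking and the slope of the speed–wavelength curve is familiar from excitable media [12]. Bounding the transfer from one front to the next comes from car-following theory [13], and the amplification of short waves by a reacting gas is classical [14].

Section II states the results, and Section III constructs the waves. Section IV estimates their dispersion relation, and Section V counts its roots. Section VI discusses the mechanisms and the limits of the analysis.

## II. A STABILITY CRITERION

### The Model

On a ring of length $L$, the inviscid model of Ref. [2] is

$$
u_t+uu_x=q(1-\lambda)\omega(u)-\ell(u),\qquad
\lambda_t=(1-\lambda)\omega(u)-\beta(u)\lambda . \tag{1}
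$$

The kinetics, loss and injection are

$$
\omega=e^{(u-u_c)/\alpha},\qquad \ell=\epsilon u^{n+1}\ \ (n=0,1),\qquad
\beta=s\hat\beta,\quad \hat\beta=\frac1{1+e^{k(u-u_p)}} .
$$

The theorem below uses only that $\ell$ and $\beta$ are positive and analytic for $u>0$, with $\ell_u>0>\beta_u$. We take $\alpha$ small and hold all other parameters fixed. We assume

$$
q\beta(u_c)<\ell(u_c),\qquad\text{and set}\qquad
\gamma=\frac{q\beta(u_c)}{\ell(u_c)-q\beta(u_c)} . \tag{2}
$$

This assumption lets the medium cool below ignition between waves. Note that $\gamma<1$ is equivalent to $2q\beta(u_c)<\ell(u_c)$.

### Energy Balance

For small $\alpha$, fuel injected above $u_c$ burns at once and fuel injected below $u_c$ accumulates. The net cooling rate is then

$$
f_0=\ell-q\beta\quad(u>u_c),\qquad f_0=\ell\quad(u<u_c).
$$

Let $c$ be the wave speed and $u_+$ the value just ahead of a front, with $0<u_+<u_c<c$. We will show that the limiting equations for $N$ waves are

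$$
\Psi:=\frac{(c-u_+)^2}{2c}-q(1-\lambda_+)=0,\qquad
\Lambda:=\int_{u_+}^{c}\frac{c-u}{f_0}\,du=\frac LN, \tag{3}
$$

where

$$
\lambda_+=\exp\Big[-\int_{u_+}^{u_c}\frac{\beta}{\ell}\Big(1-\frac uc\Big)du\Big].
$$

The first equation is the Chapman–Jouguet relation, and the second fixes the wavelength. Define

$$
P=q\beta(u_+)\lambda_+,\qquad \ell_+=\ell(u_+),\qquad G=P-\ell_+ .
$$

Thus $G$ is the injected power minus the loss just ahead of a front. We also need

$$
I=\frac{c^2-u_+^2}{2c},\qquad T_*=\int_{u_+}^c\frac{du}{f_0},\qquad
\xi(u)=\int_{u_+}^u\frac{v\,dv}{c\,\ell(v)},
$$

and the probability average

$$
\langle g\rangle=\frac1{\beta(u_+)}\Big[\beta(u_c)g(u_c)+\int_{u_+}^{u_c}g\,|\beta_u|\,du\Big].
$$

Finally, put $S=I-P\langle\xi\rangle+GT_*$. We will see that $S\ne0$ exactly when the solution of (3) is nondegenerate, and that $G>0$ implies $S>0$.

### Mode-Locked States

Eigenvalues are the growth rates $\mu$ of bounded normal modes, with the shocks free to move. They are counted as zeros of the determinant (13) below. A wave is *spectrally stable* if its only eigenvalue with $\operatorname{Re}\mu\ge0$ is the simple translation eigenvalue $0$.

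**Theorem.** *Assume (2), and let $(c,u_+)$ solve (3) with $S\neq0$. For all sufficiently small $\alpha$ the following hold.*

*(a) System (1) has a traveling entropy solution with $N$ equally spaced shocks. Its speed and pre-shock value tend to $c$ and $u_+$ as $\alpha\to0$.*

*(b) Suppose $\gamma<1$ and $G\ne0$. The only eigenvalue on the imaginary axis is $0$, and it is simple. The number of eigenvalues with $\operatorname{Re}\mu>0$ is*

$$
0\ \text{ if } G>0,\qquad N-1\ \text{ if } G<0<S,\qquad N\ \text{ if } G<0 \text{ and } S<0 .
$$

*(c) Suppose $\gamma>1$. There are eigenvalues with $\operatorname{Re}\mu$ bounded below by a positive constant and $\operatorname{Im}\mu$ of exact order $\alpha^{-\gamma/(\gamma-1)}$.*

For $N\ge2$, $G\ne0$ and $\gamma\ne1$, the wave is therefore spectrally stable if and only if

$$
\boxed{\,q\beta(u_+)\lambda_+>\ell(u_+)\qquad\text{and}\qquad 2q\beta(u_c)<\ell(u_c).\,}
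$$

For the functional forms of Ref. [2], this gives an explicit cascade. Define $u_N\in(0,u_c)$ by $\int_{u_N}^{u_c}(u_c-u)\ell^{-1}du=L/N$, and set

$$
s_N=\frac{-\ln\left[1-(u_c-u_N)^2/(2qu_c)\right]}{\int_{u_N}^{u_c}\hat\beta\,\ell^{-1}(1-u/u_c)\,du},\qquad
s_*=\min\Big\{\frac{\ell_u(u_1)}{\hat\beta(u_1)},\frac{\ell(u_c)}{2q\hat\beta(u_c)}\Big\}.
$$

Take $s_N=\infty$ if the argument of the logarithm is not positive.

**Corollary.** *Let $s<s_*$. Equations (3) have a solution if and only if $s>s_N$. It is unique, and for small $\alpha$ it yields a spectrally stable $N$-wave state. The thresholds below $s_*$ increase with $N$. For $s_N<s<s_*$, stable states with $1,\dots,N$ waves coexist, and their speeds satisfy $c_1>\dots>c_N$. For large $q$, one has $s_N<s_*$ for every $N<L\ell(u_c)/u_c^2$.*

## III. TRAVELING WAVES

The symbols $\lesssim$, $\asymp$, $O$ and $o$ refer to $\alpha\to0$. They are uniform for $(c,u_+)$ near the given solution of (3). We write $\eta=\omega(c)^{-1/2}$, which is smaller than every power of $\alpha$.

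Let $u=U(\tau)$ and $1-\lambda=Y(\tau)$, where $\tau=t-x/c$, and let a prime denote $d/d\tau$. Put

$$
H=1-\frac Uc,\quad R=qY\omega,\quad f=\ell-R,\quad Q=R-q\beta\lambda,\quad E_0=f+Q=\ell-q\beta\lambda,
$$

$$
a=\frac{R/\alpha+q|\beta_u|\lambda}{H},\quad m=\frac{\ell_u+q|\beta_u|\lambda}{H},\quad b=\frac{U}{cH},\quad d=\omega+\beta .
$$

The profile equations and their derivatives are

$$
HU'=-f,\qquad qY'=-Q,\qquad f'=(a-m)f+\omega Q,\qquad Q'=-af-dQ. \tag{4}
$$

By (2), there is a fixed $u_*\in(u_+,u_c)$ such that $E_0\ge\ell-q\beta\gtrsim1$ whenever $U\ge u_*$.

### The Sonic Point

The point $U=c$, $f=0$ has $Y=O(\eta^2)$. It is a saddle of the rescaled vector field $(-f,-HQ/q)$, because the Jacobian determinant there is $-\omega E_0/c$. The unstable manifold gives an analytic solution of (4) through this point, depending continuously on $c$. We place the point at $\tau=0$. The unstable eigenvalue equals $H'(0)$, so

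$$
H'(0)^2-(\ell/\alpha-\ell_u)H'(0)=\omega E_0/c,\qquad H'(0)\asymp\eta^{-1}. \tag{5}
$$

### The Reaction Zone

For $\tau<0$, let a dot denote $-d/d\tau$, and set

$$
h=-H,\quad V=\dot U,\quad \rho=-\frac fQ,\quad K=\frac\omega\rho,\quad
\kappa=\frac{af}{Q},\quad \Gamma=\Big(\ln\frac K{|b|}\Big)^{\displaystyle\cdot}-\kappa .
$$

**Lemma 1.** *Followed backward, $U$ increases to $U_-=2c-u_+$ at a time $\tau_-=O(\eta^2/\alpha)$. On this interval,*

$$
qY=\tfrac12ch^2+O(\eta^2/\alpha),\qquad |b|/K\lesssim\eta,\qquad 0<\kappa\lesssim V/\alpha,\qquad -0.06\le\Gamma/K\le0.68 . \tag{6}
$$

*Where $h\ge\alpha^2$, we have $\rho=1-o(1)$ and $\Gamma/K=c/(2U)+o(1)$.*

*Proof.* While $f\le0$ we have $R/\alpha>\ell_u$, so (4) gives $|f|^{\displaystyle\cdot}\ge\omega(|f|+E_0)$. Hence $f$ stays negative, $U$ and $Y$ increase, and $|f|\gtrsim e^{|\tau|/\eta^2}-1$. As long as $U\le2c$ and $Y\le1$, we also have $|f|\le q\omega(2c)$. This gives $|\tau|\lesssim\eta^2/\alpha$.

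Integrating $(qY-ch^2/2)^{\displaystyle\cdot}=E_0$ proves the first formula in (6). Since $(c-u_+)^2/(2c)<q$, the orbit reaches $U_-$ before $Y=1$. From $Q=|f|+E_0\gtrsim1$ we obtain $0\le\rho<1$ and the bound on $\kappa$.

Let $J=V^2/(c\omega Q)$. By (5), $J(0)=1+o(1)$. While $J\le2$, we have $hK=(\omega Q/cJ)^{1/2}\gtrsim\eta^{-1}$, so terms of size $1/(\alpha h)$ are $o(K)$. Equations (4) then give

$$
(\ln h)^{\displaystyle\cdot}=KJ,\qquad (\ln Q)^{\displaystyle\cdot}=\kappa+d,\qquad
(\ln|f|)^{\displaystyle\cdot}=V/\alpha+K+o(K),
$$

with $\kappa=V/\alpha+o(K)$ and $d=K\rho+o(K)$. Consequently

$$
\frac{\dot\rho}{K}=\rho(1-\rho)+o(1),\qquad
\frac{\dot J}{K}=J(2-2J-\rho)+o(1),\qquad
\frac\Gamma K=\rho-1+\frac cUJ+o(1).
$$

The second equation keeps $J\ge0.49$. With $j=1-\rho$ and $Z=J-j$, we have $Z(0)=o(1)$ and

$$
\dot Z/K=2j(1-j)+(1-3j)Z-2Z^2+o(1).
$$

At $Z=2/3$ the right side is $-2j^2-2/9+o(1)<0$. At $Z=-0.05$ we have $j\ge0.54$, and the right side is positive. So $-0.05\le Z\le2/3$. In particular $J\le5/3$ throughout, which also proves $|b|/K\lesssim\eta$.

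For $h\le\alpha^2$, we have $\Gamma/K=Z+o(1)$. For $h\ge\alpha^2$, the first formula in (6) gives $Q\to\infty$, hence $\rho\to1$ and $J=(1+o(1))qY/(ch^2)\to1/2$. ∎

### The Tail

Let $\tau_1=\eta$, and let $\tau_2$ be the time at which $\omega=C_*/\alpha$. Here $C_*$ is a large fixed constant.

**Lemma 2.** *For $\tau>0$, $U$ decreases to $u_+$ at a finite time $\tau_+$, and $0<a\lesssim1/(\alpha H)$. Moreover:*

*(i) On $[0,\tau_1]$, $\omega\asymp\eta^{-2}$ and $\min(\tau/\eta,\tau^{1/2})\lesssim H\lesssim\tau^{1/2}$. On $[\tau_1/2,\tau_+]$, $f\asymp1$ and $R\le q\beta+O(\eta)$.*

*(ii) On $[\tau_1/2,\tau_2]$, each of $a$, $|U'|/\alpha$ and $H'/H$ is at most $\omega/4$. If $y(\tau_1/2)=O(1)$ and $y'=-\tilde dy+O(a)$ with $\tilde d\ge\omega/2$ up to a time $\tau\in[\tau_1,\tau_2]$, then*

$$
|y(\tau)|\lesssim1/(\alpha\omega H). \tag{7}
$$

*This applies to $Q$, and $a\asymp1/(\alpha H)$ on $[\tau_1,\tau_2]$.*

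*(iii) On $[\tau_2,\tau_+]$, $\omega\lesssim\alpha^{-1}e^{-(\tau-\tau_2)/(C\alpha)}$, $\int R\,d\tau=O(\alpha)$ and $\int a\,d\tau=O(1)$.*

*Proof.* The interval $0\le Y\le1$ is forward invariant. For $U\ge u_*$, the equation $f'=(a-m-\omega)f+\omega E_0$ keeps $f>0$. For $U\le u_*$, $R$ is exponentially small and $f\asymp1$. Thus $U'<0$, and

$$
R'=-\omega Q+RU'/\alpha\le-\omega(R-q\beta).
$$

Since $\beta$ increases along the orbit, it follows that $R\le q\beta+\ell(c)\exp(-\int_0^\tau\omega)$.

The identity $(cH^2/2)'=f\le\ell(c)$ gives $H\lesssim\tau^{1/2}$, so $\omega\asymp\eta^{-2}$ on $[0,\tau_1]$. On that interval, $f\le E_0$ implies $R\ge q\beta\lambda\gtrsim1$, hence $a>m$ and $f'\ge\omega(E_0-f)$. Therefore $f\gtrsim\min(1,\tau/\eta^2)$. Together with the bound on $R$, this proves (i).

On $[\tau_1/2,\tau_2]$ we have $\alpha\omega H\gtrsim C_*$ and $\omega H^2\to\infty$. Indeed, either $H\asymp1$, or else $\omega\ge\eta^{-3/2}$ and $H\gtrsim\eta^{1/2}$. This gives the first assertion of (ii) for large $C_*$.

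The logarithmic derivative of $1/(\alpha\omega H)$ is at least $-\omega/4$, so a multiple of this function is a supersolution for $|y|$. The initial value contributes only $O(e^{-1/(C\eta)})$ from $\tau_1$ on. This proves (7), with a constant independent of $C_*$. Applying it to $Q$ gives $R=q\beta\lambda+Q\gtrsim1$ for large $C_*$.

After $\tau_2$ we have $|U'|\asymp1$, which gives the decay of $\omega$. Also $Y(\tau_2)=R/(q\omega)=O(\alpha)$ and $Y'\le\beta$, so $Y\lesssim\alpha+\tau-\tau_2$. The two integral bounds follow. ∎

Since $d\tau\asymp H|dU|$ after $\tau_1$, we have $\int_{\tau_1}^{\tau_+}d\tau/H=O(1)$. If $U(\tau)$ stays a fixed distance below $c$, then also

$$
\int_{\tau_1}^{\tau}\frac{d\tau}{\alpha\omega H^2}\lesssim\frac1{\omega(\tau)} . \tag{8}
$$

The factor $\ln(1/\eta)$ that arises near $U=c$ is absorbed by the exponentially larger value of $\omega$ there.

### Closing the Shock

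By Lemma 2, $f\to f_0$ for $U\ne u_c,c$. Hence the period $T=\tau_+-\tau_-$ satisfies $cT\to\Lambda$. Integrating $\lambda'=R/q-\beta\lambda$ from $\tau_2$ gives $\lambda(\tau_+)\to\lambda_+$.

Repeat the orbit with period $T$. The jump from $u_+$ to $U_-$ satisfies the Rankine–Hugoniot and entropy conditions. It remains to solve

$$
qY(\tau_-)-qY(\tau_+)=0,\qquad cT=L/N .
$$

The left sides are continuous in $(c,u_+)$ and converge uniformly to $(\Psi,\Lambda)$. If $g(u_+)=0$, integration by parts gives $\beta(u_+)\langle g\rangle=\int_{u_+}^{u_c}\beta g_u\,du$. Therefore

$$
\Psi_c=\frac{I-P\langle\xi\rangle}{c},\quad
\Psi_{u_+}=\frac{(c-u_+)G}{c\,\ell_+},\quad
\Lambda_c=T_*,\quad
\Lambda_{u_+}=-\frac{c-u_+}{\ell_+}. \tag{9}
$$

The Jacobian determinant is $-(c-u_+)S/(c\ell_+)\neq0$. Brouwer degree on shrinking neighborhoods now proves part (a) of the theorem.

## IV. THE DISPERSION RELATION

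### Normal Modes

Write the perturbations of $u$ and $qY$ as $e^{\mu x/c}w(\tau)/H$ and $e^{\mu x/c}p(\tau)$, and put $E=w+p$. Linearizing (1) gives

$$
w'=(a-m-\mu b)w+\omega p,\qquad p'=-aw-dp, \tag{10}
$$

$$
E'=-(m+\mu b)w-\beta p . \tag{11}
$$

Since $e^{\mu t}=e^{\mu x/c}e^{\mu\tau}$, a mode on the ring with Bloch angle $\theta\in2\pi\mathbb Z/N$ satisfies $(w,p)(\tau+T)=e^{\mu T+i\theta}(w,p)(\tau)$.

In the variables $(w/H,p)$, the sonic point is a regular singular point. Its indices are $0$ and $-1+(\ell/\alpha-\ell_u-\mu)/H'(0)$. For $\operatorname{Re}\mu\ge-\eta^{-1/2}$ the second has negative real part. Bounded modes are therefore multiples of one solution, analytic in $\tau$ and $\mu$, which we normalize by $p(0)=Q(0)$. At $\mu=0$ this solution is the translation mode $(f,Q)$.

Displace the shock at $\tau_-$ by $\Sigma e^{\mu x/c}$. Let brackets denote the value behind it minus the value ahead. Continuity of $Y$ and the Rankine–Hugoniot condition linearize to

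$$
[p]=[Q]\Sigma,\qquad [E]=\big(2(c-u_+)\mu+[E_0]\big)\Sigma . \tag{12}
$$

Here $[Q]=Q_-+O(1)$, with $Q_-=Q(\tau_-)\asymp\omega(U_-)\gg\eta^{-2}$. Eliminating $\Sigma$, the eigenvalues are the zeros of

$$
\mathcal D_\theta(\mu)=B(\mu)-e^{-\mu T-i\theta}A(\mu), \tag{13}
$$

where

$$
B=(\Pi p-E)(\tau_-),\qquad A=(\Pi p-E)(\tau_+),\qquad \Pi=\frac{2(c-u_+)\mu+[E_0]}{[Q]} .
$$

In particular, $\mathcal D_0(0)=0$ exactly.

### Response of the Reaction Zone

**Lemma 3.** *For $|\mu|\le\eta^{-1/2}$,*

$$
B=I\mu+G+o(1+|\mu|).
$$

*For $|\mu|\ge\eta^{-1/2}$ and $\operatorname{Re}\mu\ge0$,*

$$
|B|\gtrsim\alpha^4\min\big(|\mu|,\omega(c)\big)\,\big(1+|\mu|/Q_-\big).
$$

*Proof.* Put $w=f\delta$, $p=Q\sigma$ and $\varphi=\sigma-\delta$. Equations (4) and (10) give

$$
\dot\delta=-\mu|b|\delta+K\varphi,\qquad \dot\sigma=-\kappa\varphi,\qquad
\dot\varphi=\mu|b|\delta-(K+\kappa)\varphi . \tag{14}
$$

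At $\tau=0$ we have $\sigma=1$ and, by regularity, $\varphi=\mu(|b|/K)\delta$.

*Low frequencies.* By (6) and (14), $\sup|\varphi|\lesssim|\mu|\eta\sup|\delta|$ and $|\sigma-1|\lesssim\sup|\varphi|/\alpha$. Thus $\sigma$ and $\delta$ are both $1+o(1)$. Equation (11) reads $\dot E=(m+\mu b)f\delta+\beta Q\sigma$, where $bf=UV/c$, $mf=O(V)$ and $Q=q\dot Y$. Comparison with $\mu=0$ gives

$$
E(\tau_-)=E_0(\tau_-)+\mu\frac{U_-^2-c^2}{2c}+o(1+|\mu|).
$$

The first claim follows because $2(c-u_+)=(U_-^2-u_+^2)/(2c)$ and $E_0(\tau_+)\to-G$.

*High frequencies.* Let $X=1-\mu|b|\delta/(K\varphi)$. Then $X(0)=0$, and (14) yields the exact equations

$$
\dot X=-\mu|b|X+(1-X)(\Gamma-KX),\qquad (Q\varphi)^{\displaystyle\cdot}=(d-KX)Q\varphi . \tag{15}
$$

The second shows that $\varphi\neq0$ as long as $X$ is bounded. With $g=\Gamma/K$, the first gives

$$
|X|^{\displaystyle\cdot}/K\le|g|-(1+g)|X|+|X|^2 .
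$$

The frequency has dropped out of this inequality. By (6), its right side is negative at $|X|=0.7$, so $|X|\le0.7$ throughout.

For $h\ge\alpha^2$ the right side equals $(1-|X|)(g-|X|)$, with $g\le\frac12+o(1)$. The integral of $K$ over this range diverges as $\alpha\to0$, because $K\ge\omega\ge(\ln Y)^{\displaystyle\cdot}$. Hence $|X(\tau_-)|\le\frac12+o(1)$.

By (14), $\max(|\delta|,|\sigma|)$ cannot increase toward the shock, and it starts at $1$. So $|\varphi|\le2$, and (6) gives $\sigma=1+O(\alpha)$ at $h=\alpha^2$. At that point $Q\asymp\alpha^4\omega(c)$ and $K/|b|\asymp\alpha^2\omega(c)$. The identity

$$
\mu\sigma=\big(\mu+(1-X)K/|b|\big)\varphi \tag{16}
$$

then gives $Q|\varphi|\gtrsim\alpha^4\min(|\mu|,\omega(c))$. This bound persists up to the shock by (15), since $d/K\ge\rho>0.7$ there.

At the shock, $E=Q\varphi+E_0\delta$ and $K/(|b|Q)=(2+o(1))/(hU)$. In particular $|\sigma|+|\delta|=o(Q|\varphi|)$. Using (16) again,

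$$
B=Q\varphi\Big\{\frac{2(c-u_+)\mu}{[Q]}+\frac{4c}{U_-}(1-X)-1+o(1)\Big\}.
$$

The real part of the braces is at least $2c/U_--1-o(1)=u_+/U_--o(1)$. All terms but the first are bounded, so the modulus of the braces is $\gtrsim1+|\mu|/Q_-$. ∎

### Response of the Tail

**Lemma 4.** *Fix $\gamma_1\in(0,1)$ and let $\operatorname{Re}\mu\ge0$. At $\tau_+$ we have $|w|+|p|\lesssim\omega(c)^\gamma$. If $|\mu|\le\omega(c)^{\gamma_1}$, then $|w|+|p|\lesssim(1+\alpha|\mu|)^\gamma$.*

*Proof.* *Step 1: the interval $[0,\tau_1]$.* Equations (10) give

$$
|w|'\le\frac{C}{\alpha H}|w|+\omega|p|,\qquad |p|'\le\frac{C}{\alpha H}|w|-\omega|p| .
$$

For $\tau\le\eta^2$ we have $1/(\alpha H)\lesssim\eta/(\alpha\tau)$. Since $w=O(\tau)$ at the origin, integration gives $|w|\lesssim\tau\eta^{-2}\sup|p|$. Then $\sup|p|\le Q(0)+o(1)\sup|p|$.

On $[\eta^2,\tau_1]$, add the two inequalities and use $\int d\tau/(\alpha H)=o(1)$. Thus $w$ and $p$ are bounded. Equations (11) and (7) now give

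$$
E(\tau_1)=E_0(0)+O\big((1+|\mu|)\eta^{1/2}\big),\qquad p(\tau_1)=O(\eta^{3/2}/\alpha). \tag{17}
$$

This step needs only that $\operatorname{Re}\mu$ is bounded below.

*Step 2: chemistry faster than the perturbation.* If $|\mu|>\omega(c)^{\gamma_1}$, set $\tau_\mu=\tau_1$ and skip this step. Otherwise define $\tau_\mu$ by $\omega=\max(|\mu|,C_*/\alpha)$. On $[\tau_1,\tau_\mu]$,

$$
|E|'\le C_1(1+|\mu|)|p|/H,\qquad p'=-aE-(d-a)p .
$$

The weight $W=2C_1(1+|\mu|)/(\omega H)$ satisfies $W'\le\omega W/4$. Hence

$$
(|E|+W|p|)'\le Wa|E| .
$$

By (8), $\int Wa\,d\tau=O(1)$, and by (17), $W|p|=o(1)$ at $\tau_1$. So $E$ is bounded and $p$ obeys (7).

*Step 3: chemistry slower than the perturbation.* On $[\tau_\mu,\tau_2]$, let $\mathcal N=|w|^2+(\omega/a)|p|^2$. It is $O(1)$ at $\tau_\mu$ by Lemma 2(ii). The cross terms in $\mathcal N'$ cancel, leaving

$$
\mathcal N'\le2a|w|^2+\big[(\ln(\omega/a))'-2d\big](\omega/a)|p|^2 .
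$$

Each term of $aH/\omega=qY/\alpha+q|\beta_u|\lambda/\omega$ has logarithmic derivative at least $-d$. This holds because $Y'\ge-\omega Y$, $\lambda'\ge-\beta\lambda$, and $|\beta_u|/\omega$ increases along the tail. Thus $(\ln(\omega/a))'\le d+H'/H\le2d$, and $\mathcal N'\le2a\mathcal N$.

On this interval $U\ge u_c$, so Lemma 2(i) gives $R/f\le\gamma+O(\eta)$. Therefore

$$
\int_{\tau_\mu}^{\tau_2}a\,d\tau=\int\frac{R}{\alpha f}|dU|+O(1)\le\gamma\ln\big(\alpha\omega(\tau_\mu)\big)+O(1).
$$

Since $\omega/a\ge1$, we obtain $|w|+|p|\lesssim(\alpha\omega(\tau_\mu))^\gamma$ at $\tau_2$.

*Step 4: refill.* On $[\tau_2,\tau_+]$ we have $(|w|+|p|)'\le2a(|w|+|p|)$ and $\int a\,d\tau=O(1)$. ∎

**Lemma 5.** *Uniformly on compact subsets of $\mathbb C$, $\mathcal D_\theta$ converges to*

$$
\Delta_\theta(\mu)=I\mu+G-e^{-i\theta}M(\mu),\qquad
M(\mu)=e^{-\mu T_*}\big(P\langle e^{\mu\xi}\rangle-\ell_+\big). \tag{18}
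$$

*Proof.* For bounded $\mu$ we have $\tau_\mu=\tau_2$ and $W=O(1)$. A negative $\operatorname{Re}\mu$ adds only an integrable rate $O(1/H)$. Step 2 then bounds $E$ for arbitrary bounded initial data, and $a\le\omega/4$ gives a bound on $p$. With Step 4, the forward propagator of (10) is uniformly bounded between any two times in $[\tau_1,\tau_+]$.

Let $\chi=\int_{\tau_1}^\tau b\,d\tau$, and consider

$$
\tilde w=fe^{-\mu\chi},\qquad \tilde p=Qe^{-\mu\chi}+\zeta,\qquad
\zeta'=-d\,\zeta+\mu bQe^{-\mu\chi},\quad\zeta(\tau_1)=0 .
$$

This pair satisfies the second equation of (10) exactly, and the first with residual $-\omega\zeta$. By (7) and (8),

$$
|\zeta(\tau_2)|+\int_{\tau_1}^{\tau_2}\omega|\zeta|\,d\tau\lesssim\int_{\tau_1}^{\tau_2}b|Q|\,d\tau\lesssim\alpha .
$$

After $\tau_2$ we have $|\zeta|\lesssim\alpha+\tau-\tau_2$, so the remaining integral of $\omega|\zeta|$ is also $O(\alpha)$. With (17), this shows $(w,p)-(\tilde w,\tilde p)\to0$.

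Let $\chi_+=\lim\chi(\tau_+)$. Then $T+\chi_+\to T_*$, and $\chi\to\chi_+-\xi(U)$ for $U<u_c$. In that range, $Q\exp(-\int_\tau^{\tau_+}d)\to-q\beta\lambda_+$. Dominated convergence and integration by parts give

$$
\tilde p(\tau_+)\to-q\lambda_+e^{-\mu\chi_+}\Big[\beta(u_+)+\mu\int_{u_+}^{u_c}\beta e^{\mu\xi}\xi_u\,du\Big]
=-Pe^{-\mu\chi_+}\langle e^{\mu\xi}\rangle .
$$

Also $\tilde w(\tau_+)\to\ell_+e^{-\mu\chi_+}$ and $\Pi\to0$. Lemma 3 completes the proof. ∎

The next lemma shows that the exponent in Lemma 4 is attained.

**Lemma 6.** *Let $\Omega=C_0\alpha^{-\nu}$ with fixed $C_0>0$ and $\nu>1$. For $\mu=i\Omega+z$ with $z$ bounded,*

$$
A(\mu)=\mathcal A\,e^{-z\chi_+}(1+o(1)),\qquad |\mathcal A|\asymp(\alpha\Omega)^\gamma .
$$

*The factor $\mathcal A$ is independent of $z$, and the constants in $\asymp$ are independent of $C_0$.*

*Proof.* Put $d_0=\omega-i\Omega b$ and $d_1=\beta+a-m-zb$. The ratio $r=p/w$ satisfies $r'=-a-(d_0+d_1)r-\omega r^2$. Write $r=r_0+r_1$, where $r_0=-a/d_0$. Since $|d_0|\gtrsim\omega+\Omega$, we have $r_0=o(1)$ on $[\tau_1,\tau_+]$. The remainder obeys

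$$
r_1'=-(d_0+d_1+2\omega r_0+\omega r_1)r_1-\mathcal F,\qquad \mathcal F=r_0'+d_1r_0+\omega r_0^2 .
$$

Lemma 2 gives $|R'|\lesssim1/(\alpha H)$, and therefore $|\mathcal F|\lesssim[\alpha^2H^3(\omega+\Omega)]^{-1}$. We integrate $|\mathcal F|$ over three ranges.

- Where $\omega\ge\Omega$, the integral is $O(1/(\alpha\Omega))$. The part near $U=c$, where $\omega\ge\eta^{-3/2}$, contributes only $O(\eta/\alpha^2)$.
- The range $\alpha^2\le\omega\le\Omega$ lasts a time $O(\alpha|\ln\alpha|)$ and contributes $O(|\ln\alpha|/(\alpha\Omega))$.
- Where $\omega\le\alpha^2$, the quantities $a$, $a'$ and $d_0'/d_0$ are bounded, and the contribution is $O(1/\Omega)$.

Thus $\int|\mathcal F|\,d\tau=o(1)$. By (17), $r_1(\tau_1)=o(1)$. While $r_1$ is small,

$$
|r_1|'\le-(\omega/2-C/H)|r_1|+|\mathcal F| .
$$

It follows that $\sup|r_1|+\int\omega|r_1|\,d\tau=o(1)$. Integrating $w'/w=a-m-\mu b+\omega r$, and noting that $A=-w(\tau_+)(1+o(1))$, gives the stated form with

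$$
\ln|\mathcal A|=\int_{\tau_1}^{\tau_+}\frac{a\,\Omega^2b^2}{\omega^2+\Omega^2b^2}\,d\tau+O(1).
$$

Because $\omega$ is exponential in $U/\alpha$, and by Lemma 2(iii), this integral differs by $O(1)$ from $\int a\,d\tau$ over the range $C_*/\alpha\le\omega\le\Omega$. In that range, (7) gives $R/f=\gamma+O(\alpha|\ln\alpha|)+O(1/(\alpha\omega))$. Hence $\ln|\mathcal A|=\gamma\ln(\alpha\Omega)+O(1)$. ∎

## V. STABILITY AND WAVE COUNT

### Bounded Frequencies

The energy balance limits how strongly one front can drive the next.

**Lemma 7.** *At any zero of $\Psi$ with $c\ge u_c$, we have $P\langle\xi\rangle<I$ and*

$$
|M(i\Omega)|<|iI\Omega+G|\qquad\text{for all real }\Omega\ne0 .
$$

*In particular, $G>0$ implies $S>0$.*

*Proof.* Since $\ell$ increases, $\ell_+\xi\le I$. Let $\mathcal T(u)=\int_{u_+}^u(1-v/c)\ell^{-1}dv$. The mean of $v$ on $[u_+,u]$ against the decreasing weight $1/\ell$ is at most $(c+u_+)/2$. Hence $\xi\le\mathcal T\,(c+u_+)/(c-u_+)$. Also

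$$
P\langle\mathcal T\rangle=q\lambda_+\ln(1/\lambda_+)<q(1-\lambda_+)=\frac{(c-u_+)^2}{2c}.
$$

Therefore $P\langle\xi\rangle<I$ and $P\ell_+\langle\xi^2\rangle<I^2$. Finally,

$$
|M(i\Omega)|^2\le P^2+\ell_+^2-2P\ell_+\langle\cos\Omega\xi\rangle
\le G^2+P\ell_+\langle\xi^2\rangle\Omega^2<G^2+I^2\Omega^2 .\qquad∎
$$

Let $G\neq0$, and consider $I\mu+G-\varsigma e^{-i\theta}M(\mu)$ for $0\le\varsigma\le1$. Since $\xi<T_*$, the function $M$ is bounded for $\operatorname{Re}\mu\ge0$, so the zeros there stay bounded. By Lemma 7 and $M(0)=G$, the only imaginary zero is $\mu=0$, which occurs only for $\varsigma=1$ and $\theta=0$.

For $\theta\neq0$, the function $\Delta_\theta$ therefore has as many unstable zeros as $I\mu+G$. That is none if $G>0$ and one if $G<0$.

For $\theta=0$, the same count holds while $\varsigma<1$. Since $\partial_\mu\Delta_0(0)=S$, exactly one zero approaches the origin as $\varsigma\to1$, and it satisfies $\mu\sim-(1-\varsigma)G/S$. It arrives from the right exactly when $G<0<S$. So $\Delta_0$ has one unstable zero if $G$ and $S$ are both negative, and none otherwise. Summing over the $N$ angles gives the counts in part (b) for the limit functions.

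### High Frequencies

*Proof of (b).* Choose $\gamma_1$ with $\max(\gamma,1/4)<\gamma_1<1$, and let $\operatorname{Re}\mu\ge0$. By definition, $|A|\lesssim(1+|\mu|/Q_-)(|w|+|p|)(\tau_+)$. After removing the common factor $1+|\mu|/Q_-$, Lemmas 3 and 4 give the following bounds, up to constants.

| Range of $\lvert\mu\rvert$ | Lower bound for $\lvert B\rvert$ | Upper bound for $\lvert A\rvert$ |
|---|---|---|
| $[\mu_0,\ \omega(c)^{1/4}]$ | $\lvert\mu\rvert$ | $\lvert\mu\rvert^\gamma$ |
| $[\omega(c)^{1/4},\ \omega(c)^{\gamma_1}]$ | $\alpha^4\lvert\mu\rvert$ | $\lvert\mu\rvert^\gamma$ |
| $[\omega(c)^{\gamma_1},\ \infty)$ | $\alpha^4\omega(c)^{\gamma_1}$ | $\omega(c)^\gamma$ |

For a large fixed $\mu_0$ and small $\alpha$, we have $|B|>|A|$ in every row. Thus $\mathcal D_\theta$ has no zeros with $\operatorname{Re}\mu\geq0$ and $|\mu|\ge\mu_0$.

For $|\mu|\le\mu_0$, Lemma 5 and Hurwitz's theorem transfer the count from $\Delta_\theta$. The single zero of $\mathcal D_0$ near the origin is the translation zero itself. ∎

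*Proof of (c).* Take $\Omega=C_0\alpha^{-\gamma/(\gamma-1)}$, so that $(\alpha\Omega)^\gamma=C_0^{\gamma-1}\Omega$. Lemmas 3 and 6 give

$$
\mathcal D_\theta(i\Omega+z)=iI\Omega\big[1-C_\alpha e^{-zT_*}+o(1)\big],\qquad |C_\alpha|\asymp C_0^{\gamma-1}.
$$

Fix $C_0$ so large that $|C_\alpha|\ge2$. By Rouché's theorem there is a zero at $z=T_*^{-1}\operatorname{Log}C_\alpha+o(1)$. Its real part is at least $T_*^{-1}\ln2-o(1)$. This holds for every Bloch angle. ∎

### The Staircase

*Proof of the corollary.* Fix a wavelength $\Lambda\le L$. The second equation of (3) defines $u_+$ as an increasing function of $c\ge u_c$. It starts at a value of at least $u_1$ and reaches $u_c$ at a finite $c_{\max}$, where $\Psi>0$.

For $u\in[u_+,u_c]$, let $\lambda(u)=\exp[-\int_u^{u_c}\beta\ell^{-1}(1-v/c)dv]$. The condition $s<s_*$ gives $\beta<\ell_u$ on $[u_1,u_c]$, so $\beta\lambda/\ell$ strictly decreases in $u$. At any zero of $\Psi$,

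$$
\frac{(c-u_+)^2}{2c}=\int_{u_+}^{u_c}\frac{q\beta\lambda}{\ell}\Big(1-\frac uc\Big)du<\frac{P}{\ell_+}\,\frac{(c-u_+)^2}{2c}.
$$

Hence $G>0$, and so $S>0$. Regard $\Psi$ as a function of $(c,\Lambda)$. By (9), at every zero,

$$
\partial_c\Psi=S/c>0,\qquad \partial_\Lambda\Psi=-G/c<0 .
$$

There is therefore at most one zero in $[u_c,c_{\max}]$. It lies in the open interval exactly when $\Psi<0$ at $c=u_c$, which for $\Lambda=L/N$ is the inequality $s>s_N$. Since $s<s_*$ also gives $\gamma<1$, the theorem yields stability.

The sign of $\partial_\Lambda\Psi$ shows that a point with $\Psi\le0$ has $\Psi<0$ at every larger wavelength up to $L$. This gives $c_{N-1}>c_N$, and also $s_{N-1}<s_N$ whenever $s_N<s_*$.

Finally, as $q\to\infty$,

$$
\lim qs_N\le\frac{Nu_c^2}{2L\hat\beta(u_c)},\qquad \lim qs_*=\frac{\ell(u_c)}{2\hat\beta(u_c)},
$$

which proves the last assertion. ∎

## VI. DISCUSSION

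### A. Communication Between Waves

The two terms of $M$ in (18) describe two pathways. A front that falls behind meets more fuel and speeds up, which is the term $P$. It also meets a cooler medium and slows down, which is the term $\ell_+$. Locking occurs when the first effect is the stronger. This makes precise the proposal in Ref. [2] that the waves communicate through the injectors. By (9), $dc/d\Lambda=G/S$, so the speed of a stable multiwave train decreases as its waves are packed more closely.

The opposite case also occurs. Take quadratic loss, $2q>u_c$ and $L/N\to\infty$. Then $\Psi\to c/2-q$, so (3) has solutions with $c\to2q$ and $u_+\to0$. Along them, $\lambda_+$ is exponentially small in $1/u_+$ and $\ell_+T_*\to0$. Hence $G<0<S$. For $\gamma<1$, a single wave on such a ring is stable, while two or more do not lock at equal spacing.

### B. Bifurcations

By Lemma 7, roots of the thin-front relation (18) can cross the imaginary axis only at the origin. The oscillatory instability of part (c) is invisible in that limit, because its frequency diverges as $\alpha\to0$. It is caused by the deflagration behind each front, which amplifies ripples of frequency $\Omega$ by a factor of order $(\alpha\Omega)^\gamma$. The next front attenuates them by a factor of order $1/\Omega$, and the two effects balance at $\gamma=1$. The threshold value of $s$ is exactly half the value at which (2) fails.

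The results concern spectral stability. We have not proved nonlinear stability or the existence of modulated waves. The required smallness of $\alpha$ is not quantified, so the theorem does not certify the simulations at $\alpha=0.3$ in Ref. [2], some of which also violate (2). Nor does it identify the instability of part (c) with the Hopf points computed in Ref. [4]. The cases $S=0$ and $\gamma=1$, and the case $G=0$ with $\gamma<1$, remain open.

## VII. CONCLUSION

For steep kinetics, each nondegenerate solution of two explicit balance equations generates a mode-locked state of the rotating detonation analog. Apart from borderline cases, the spectral stability of a multiwave state is decided by comparing injection with loss at two places: just ahead of the front, and at the ignition threshold. For moderate injection, this gives a staircase of coexisting stable states with explicit thresholds, in which each added wave lowers the speed.
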